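\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\En}{\mathcal E}
\newcommand{\F}{\mathcal F}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{\bf The sharp rate of parabolicity of Random Planar Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that Brownian motion on a distributional limit of unbiased triangulations of sublinear genus is, to leading order, at least as recurrent as in the Euclidean plane. Almost surely, its Green function up to a large time $t$ exceeds $\frac1{4\pi}\log(t/\psi(t))$ whenever $\psi$ is nondecreasing and $\int^\infty dt/(t\psi(t))$ converges. This integral test is optimal. No assumption is made on degrees, ends or boundaries. As an application, we find the exact constant in a problem of Benjamini and Schramm on planar graphs of maximal degree $3$, $4$ or $6$.
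\end{abstract}

\tableofcontents

\section{Introduction and results}\label{intro}

Gluing equilateral triangles according to a triangulation $T$ produces a Riemann surface $R(T)$. Adapting a method of Benjamini and Schramm \cite{BS}, Gill and Rohde \cite{GR} proved that $R(T)$ is almost surely parabolic when $T$ is a one-ended distributional limit of unbiased disc triangulations whose boundaries recede from the root. Their result covers the UIPT of Angel and Schramm \cite{AS} and Sheffield's infinite necklace.

The qualitative question is now well understood. Namazi, Pankka and Souto \cite{NPS} treated surfaces of bounded geometry and sublinear genus. Angel, Hutchcroft, Nachmias and Ray \cite{AHNR} showed that an infinite ergodic unimodular planar map of finite mean degree is a limit of finite maps of sublinear genus exactly when its surface is conformally the plane or the cylinder.

Quantitative results have been obtained for graphs. In a finite planar graph of bounded degree, Gurel-Gurevich and Nachmias \cite{GN} showed that all but a proportion $Ck^{-1/3}\log k$ of the vertices have resistance at least $c\log k$ to the complement of some set of $Ck$ vertices. For limits of such graphs, Lee \cite{L} proved that the return probability at time $2t$ exceeds $\delta/t$ outside an event of probability $C\delta^{1/17}$, and that the Green function up to time $t$ exceeds a positive multiple of $\log t$ along a sequence of times. The constants in these results are not explicit and depend on the degrees.

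In this paper we determine how parabolic a limit surface must be. We allow any surface glued from regular $m$-gons, where $m\geq3$ is fixed (see Section \ref{S:tri}). Let $B$ be Brownian motion on $R(T)$ with generator $\Delta$, reflected at the boundary and started uniformly in the root face $o$. The {\it Green function up to time $t$} is
$$G(t)=\frac1{\mathrm{area}(o)}\int_0^t \P[B_s\in o\mid T,o]\,ds .$$
For the triangular lattice, $G(t)=\frac1{4\pi}\log t+O(1)$. We write $|T|$ for the number of faces and $g(T)$ for the genus. A {\it gauge} is a nondecreasing function $\psi:[1,\infty)\to[1,\infty)$.

\begin{thm}\label{main}
Let $(T,o)$ be a distributional limit of unbiased finite $m$-angulations $(T_n,o_n)$, and let $\theta=\liminf \E[g(T_n)/|T_n|]$. Then, with $C$ depending only on $m$,
\begin{equation}\label{moment}
\E\bigl[e^{-4\pi G(t)}\bigr]\leq C\Bigl(\frac1t+\theta\Bigr)\qquad\text{for all }t\geq1 .
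\end{equation}
If $\theta=0$, then Brownian motion on $R(T)$ is a.s. recurrent, and for every gauge satisfying
\begin{equation}\label{test}
\int_1^\infty\frac{dt}{t\,\psi(t)}<\infty
\end{equation}
we have a.s.
\begin{equation}\label{rate}
\lim_{t\to\infty}\Bigl(4\pi G(t)-\log\frac{t}{\psi(t)}\Bigr)=+\infty .
\end{equation}
\end{thm}

The case $m=3$, $\theta=0$ contains the theorem of \cite{GR}. The triangular lattice shows that the constant $4\pi$ and the term $1/t$ cannot be improved, and Remark \ref{genus} shows the same for the term $\theta$. The integral test is exact as well, even within the class considered in \cite{GR}:

\begin{thm}\label{sharp}
Let $\psi$ be a gauge for which \eqref{test} fails. Then there are unbiased finite disc triangulations with degrees at most $10$, whose boundaries recede from the root, and whose distributional limit is a.s. one-ended and satisfies
$$\liminf_{t\to\infty}\Bigl(4\pi G(t)-\log\frac{t}{\psi(t)}\Bigr)=-\infty .$$
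\end{thm}

For instance, the eventual bound
$$4\pi G(t)\geq \log t-\log\log t-(1+\eps)\log\log\log t$$
holds a.s. for all planar limits if $\eps>0$, and not if $\eps=0$.

The rate can also be expressed in terms of extremal length. Let $D_f$ be the disc of radius $1/8$ about the center of the face $f$.

\begin{cor}\label{extremal}
Suppose that $\theta=0$ and that $\psi$ satisfies \eqref{test}. Almost surely, for every large $k$ there is an open set $\Omega\supset D_o$ of area at most $k$ such that the extremal distance between $D_o$ and $R(T)\setminus\Omega$ is at least $\frac1{4\pi}\log(k/\psi(k))$.
\end{cor}

Sharp constants for surfaces lead to sharp constants for graphs. Let $\phi_m(t)$ be the supremum, over finite planar graphs with degrees at most $m$, of the probability that simple random walk from a uniform vertex does not return to its starting point within $t$ steps. Benjamini and Schramm \cite[Problem 1.3]{BS} asked for the rate of decay of $\phi_m$ and suggested $c(m)/\log t$. The order $1/\log t$ was established in \cite{GN}. For a vertex $v$, let $\mathcal R_v(k)$ be the largest effective resistance between $v$ and the complement of a set of at most $k$ vertices containing $v$.

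\begin{thm}\label{graphs}
Let $m\geq3$ and $\kappa=\cot(\pi/m)$. Every connected graph with $n$ vertices, degrees at most $m$ and genus $g$ satisfies
\begin{equation}\label{res}
\frac1n\sum_v e^{-4\pi\kappa\,\mathcal R_v(k)}\leq C(m)\Bigl(\frac1k+\frac gn\Bigr)\qquad\text{for all }k\geq1 .
\end{equation}
Moreover,
\begin{equation}\label{phi}
\limsup_{t\to\infty}\ \phi_m(t)\log t\ \leq\ 4\pi\kappa\Bigl(1-\frac1m\Bigr).
\end{equation}
For $m=3,4,6$ the limit exists and equality holds:
$$\phi_3(t)\sim\frac{8\pi}{3\sqrt3\,\log t},\qquad \phi_4(t)\sim\frac{3\pi}{\log t},\qquad \phi_6(t)\sim\frac{10\pi}{\sqrt3\,\log t}.$$
\end{thm}

We have not determined the best constant in \eqref{phi} for other values of $m$.

Let us describe the proof of Theorem \ref{main}. The role of the lemma on supported points from \cite{BS}, on which \cite{GR}, \cite{NPS} and \cite{GN} rely, is taken by a conformally invariant inequality. Let $\Sigma$ be a compact Riemann surface, and let $V\neq0$ be a positive measure on $\Sigma$ with density in $L^p$ for some $p>1$. Let $h_x\geq0$ solve
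$$-\Delta h_x+h_xV=\delta_x ,$$
so that $h_x$ is the Green function of Brownian motion killed at rate $V$. In a local coordinate $z$, the {\it Robin function} $\gamma_V$ is defined by
$$h_x(y)=-\frac1{2\pi}\log|z(y)-z(x)|+\gamma_V(x)+o(1)\qquad\text{as }y\to x.$$
The area form $e^{-4\pi\gamma_V}|dz|^2$ does not depend on the coordinate.

\begin{prop}\label{robin}
There is an absolute constant $C$ such that, if $\Sigma$ has genus $g$,
$$\int_\Sigma e^{-4\pi\gamma_V}|dz|^2\leq C\bigl(V(\Sigma)+g\bigr).$$
\end{prop}

To prove this, we puncture $\Sigma$ at a Poisson process whose intensity is a multiple of $V$. We show that the expected hyperbolic area form of the punctured surface dominates a multiple of $e^{-4\pi\gamma_V}|dz|^2$ pointwise. The Gauss--Bonnet formula then gives the proposition. Theorem \ref{main} follows by taking $V$ to be $1/t$ times the area measure.

Several ingredients have well-known ancestors. The metric $e^{-2\pi\gamma_V}|dz|$ is a version with killing of the capacity metric studied by Suita \cite{Su}. Korevaar's eigenvalue bounds \cite{K} exhibit a similar linear dependence on the genus. Random auxiliary metrics with a bounded second moment are central in \cite{L}. Random sampling as a substitute for covering arguments is familiar from \cite{CS}, and our use of Jensen's inequality is the standard entropy bound for a change of measure. The comparison of networks with surfaces in Section \ref{S:graphs} follows the approach of Duffin \cite{D}. The example in Section \ref{S:example} elaborates on the limit of finite binary trees mentioned in \cite{BS}.

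\section{Punctures, triangulations, and Riemann surfaces}

Throughout, $\En(u)=\int|\nabla u|^2$ is the Dirichlet integral, and $\mu(u)$ stands for $\int u\,d\mu$. The constants $c,C>0$ may change from line to line. They are absolute in Sections \ref{S:riem} and \ref{S:punct}, and may depend on $m$ elsewhere.

\subsection{Triangulations}\label{S:tri}

An {\it $m$-angulation} $T$ is a finite or countable collection of oriented regular $m$-gons of side length $1$, with some pairs of sides glued compatibly with the orientations, such that the dual graph is connected. Loops, multiple edges and vertices of infinite degree are allowed. Let $R(T)$ be the glued space with the vertices removed. It is a flat Riemann surface, bordered by the unglued sides. Vertices of finite degree are polar, so restoring them does not affect Brownian motion or the type. If $T$ is finite, restoring them gives a compact surface, possibly with boundary, and $g(T)$ is its genus.

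A {\it root} is a face of $T$. Two rooted $m$-angulations are close if they agree on a large ball about the root in the dual graph. This topology is compact, so subsequential distributional limits always exist. Convergence in the sense of \cite{GR} implies convergence in this topology. A random finite $(T,o)$ is {\it unbiased} if, given $T$, the root is uniform. (If a triangulation in the sense of \cite{GR} is pinched at a vertex, we keep the component of the root, which is again unbiased.)

Let $a$ be the area of a face, and let $\mu_f$ and $\ell_f$ be normalized area on $f$ and normalized length on $\partial f$. The Dirichlet space $\F$ of $B$ is the closure in $H^1(R(T))$ of the compactly supported Lipschitz functions. If $T$ is finite, then $\F=H^1(R(T))$. For $\lambda>0$ put
$$Q(u)=\En(u)+\lambda\int u^2 ,$$
and let $u_\lambda\in\F$ be defined by $Q(u_\lambda,w)=\mu_o(w)$ for all $w\in\F$. Since $u_\lambda$ is the resolvent applied to $1_o/a$, we have
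\begin{equation}\label{ubounds}
0\leq\lambda u_\lambda\leq 1/a,\qquad \lambda\int u_\lambda\leq1 .
\end{equation}
With $q(s)=\P[B_s\in o\mid T,o]/a$, define
\begin{equation}\label{var}
\Gamma_o(\lambda)=\int_0^\infty e^{-\lambda s}q(s)\,ds=\mu_o(u_\lambda)=Q(u_\lambda)=\max_{w\in\F}\bigl(2\mu_o(w)-Q(w)\bigr).
\end{equation}
The function $q$ is nonincreasing by the spectral theorem. Also
$$\int_0^t(1-e^{-s/t})\,ds=\frac te=\int_t^\infty e^{-s/t}\,ds.$$
Together these give
\begin{equation}\label{GGamma}
G(t)\geq\Gamma_o(1/t).
\end{equation}

\begin{lemma}\label{cont}
For each $\lambda>0$, $\Gamma_o(\lambda)$ is a continuous function of $(T,o)$.
\end{lemma}

\begin{proof}
Subdivide each face barycentrically into $2m$ right triangles, and fold $R(T)$ onto one of them. The image of $B$ is reflected Brownian motion in this triangle, and its law does not depend on $T$. It never hits the corner that corresponds to the vertices of $T$.

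Two walls of the triangle meet at that corner. While the folded path avoids one of them, $B$ stays in one face. While it avoids the other, $B$ stays in two adjacent faces. The interval $[0,t]$ splits into an a.s. finite number $N_t$ of such intervals, determined by the folded path. So up to time $t$, $B$ stays within dual distance $N_t$ of $o$. Since $q\leq1/a$ and the law of $N_t$ is independent of $T$, the function $\Gamma_o(\lambda)$ is a uniform limit of functions of finite dual balls.
\end{proof}

Say that a function $u\geq0$ has {\it unit flux} if, for all $0\leq\alpha<\beta$, the truncation $w=\min((u-\alpha)_+,\beta-\alpha)$ lies in $H^1$ and $\En(w)\leq\beta-\alpha$. The function $u_\lambda$ has unit flux, because
$$\En(w)=\En(u_\lambda,w)\leq Q(u_\lambda,w)=\mu_o(w)\leq\beta-\alpha.$$
The same computation, with $w(x)$ in place of $\mu_o(w)$, shows that $h_x$ has unit flux.

\begin{lemma}\label{osc}
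If $u$ has unit flux and $u_f$ is a median of $u$ with respect to $\mu_f$, then
$$\mu_f(|u-u_f|)+\ell_f(|u-u_f|)\leq C .$$
\end{lemma}

\begin{proof}
For $s>0$, each of the functions $w=\min((u-u_f)_\pm,s)$ vanishes on half of $f$ and has Dirichlet integral at most $s$. The Poincar\'e, Sobolev and trace inequalities on $f$ give $\mu_f(w^4)+\ell_f(w^4)\leq Cs^2$. So the set $\{|u-u_f|\geq s\}$ has measure at most $C/s^2$ for both measures. Now integrate over $s$.
\end{proof}

\subsection{Riemann surfaces}\label{S:riem}

Fix a compact Riemann surface $\Sigma$. If $X\subset\Sigma$ is a finite set of at least three points, let $\rho_X|dz|$ be the complete metric of curvature $-1$ on $\Sigma\setminus X$. Write
$$Z_d=\{w\in\C/2\pi i\Z:\ |\mathrm{Re}\,w|\leq d\}.$$

\begin{lemma}\label{cyl}
For every $x\in\Sigma\setminus X$ there are $d\geq1$ and a conformal embedding of $Z_{d+1}$ into $\Sigma\setminus X$, sending $0$ to $x$, such that $\rho_X(x)\geq c/d$ in the coordinate $w$.
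\end{lemma}

\begin{proof}
Let $r$ be the injectivity radius at $x$. If $\sinh r\geq1/2$, a hyperbolic disc of fixed radius about $x$ is embedded. In the unit disc model centered at $x$, take $d=1$ and the map $w\mapsto\eps(e^w-1)$ with a small absolute $\eps$.

Suppose that $\sinh r<1/2$. We use the collar theorem \cite[Chapter 4]{Bu}. It says that $x$ lies either in the embedded collar of width $\mathrm{arsinh}(1/\sinh(l/2))$ about a simple closed geodesic of length $l$, or in an embedded cusp bounded by a horocycle of length $2$, and that the shortest loop through $x$ goes once around this collar or cusp.

Represent the corresponding cyclic cover as a flat cylinder of circumference $2\pi$, and let $\tau$ be the flat distance to its boundary. For a collar, the hyperbolic density and the injectivity radius are given by
$$\rho_X=\frac{l/2\pi}{\sin(l\tau/2\pi)}\geq\frac1\tau,\qquad \sinh r=\frac{\sinh(l/2)}{\sin(l\tau/2\pi)}\geq\frac\pi\tau .$$
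The collar is the set where $\tau>(2\pi/l)\arctan\sinh(l/2)$, and this threshold is at most $\pi$. For a cusp, $\rho_X=1/\tau$, $\sinh r=\pi/\tau$, and the embedded part is $\{\tau>\pi\}$. In both cases $\tau(x)>2\pi$, and $d=\tau(x)-5$ has the required properties.
\end{proof}

Let $k(x,y)$ be the symmetric Green kernel of some smooth conformal metric on $\Sigma$. For signed measures of total mass zero, put $\langle\alpha,\beta\rangle=\iint k\,d\alpha\,d\beta$. The potential $k\alpha$ satisfies $-\Delta(k\alpha)=\alpha$, and if $\alpha$ has finite energy, then
$$\langle\alpha,\alpha\rangle=\sup_u\ \alpha(u)^2/\En(u).$$
Given a coordinate at $x$, let $k^*(x)=\lim_{y\to x}\bigl(k(x,y)+\frac1{2\pi}\log|z(y)-z(x)|\bigr)$ and
$$K_x(y,y')=k^*(x)-k(x,y)-k(x,y')+k(y,y').$$
This is $\langle\delta_x-\delta_y,\delta_x-\delta_{y'}\rangle$, with the infinite term $k(x,x)$ replaced by $k^*(x)$. The quantity $2\pi K_x(y,y')+\log\rho_X(x)$ does not depend on the coordinate.

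\begin{lemma}\label{key}
There are absolute constants $N\geq3$ and $C$ such that, for every finite $X\subset\Sigma$, all distinct $y_1,\dots,y_N\in X$ and all $x\notin X$,
$$\log\rho_X(x)\ \geq\ -\frac{2\pi}{N(N-1)}\sum_{i\neq j}K_x(y_i,y_j)-C .$$
\end{lemma}

\begin{proof}
Use the cylinder and the coordinate of Lemma \ref{cyl}. Let $\Omega=\Sigma\setminus\partial Z_d$. Let $G_\Omega$ be its Green function, which vanishes between different components, and let $\omega_y$ be harmonic measure on $\partial Z_d$ from $y\in\Omega$. The function $G_\Omega(y,\cdot)$ is a potential of $\delta_y-\omega_y$ and vanishes on $\partial Z_d$. Put $e_i=\omega_x-\omega_{y_i}$, so that
$$\delta_x-\delta_{y_i}=(\delta_x-\omega_x)+e_i-(\delta_{y_i}-\omega_{y_i}).$$
The measures $e_i$ live on $\partial Z_d$, and $G_\Omega(x,y_i)=0$. So the cross terms vanish, and for $i\neq j$
\begin{equation}\label{split}
K_x(y_i,y_j)=\gamma+\langle e_i,e_j\rangle+G_\Omega(y_i,y_j)\geq\gamma+\langle e_i,e_j\rangle ,
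\end{equation}
where $\gamma$ is the Robin constant of $Z_d$ at $0$. Comparing the Green function of $Z_d$ with $-\frac1{2\pi}\log|2\sinh(w/2)|$ by the maximum principle, we find
\begin{equation}\label{gamma}
\gamma\geq\frac1{2\pi}\log\bigl(2\sinh(d/2)\bigr)\geq\frac d{4\pi}-C .
\end{equation}

We claim that $e_i$ has density at most $C$ in absolute value with respect to flat length on $\partial Z_d$. For $\omega_x$ this holds because $d\geq1$. For $\omega_{y_i}$, fix a Borel set $E\subset\partial Z_d$ of length $|E|$. Let $M$ be the maximum of $y\mapsto\omega_y(E)$ on $\partial Z_{d+1/2}$. By the maximum principle, $\omega_y(E)\leq M$ outside $Z_{d+1/2}$. Poisson's formula on the two cylinders $d<|\mathrm{Re}\,w|<d+1$ then gives $M\leq C|E|+M/2$. Hence $\omega_{y_i}(E)\leq M\leq2C|E|$, proving the claim.

For a test function $u$, let $u^\pm$ be its means on the two circles of $\partial Z_d$. By the trace inequality on a cylinder of unit length, $u-u^\pm$ has $L^1$ norm at most $C\En(u)^{1/2}$ on the respective circle. By Cauchy--Schwarz, $|u^+-u^-|^2\leq (d/\pi)\En(u)$. As $e_i$ has mass zero and bounded density, it follows that $\langle e_i,e_i\rangle\leq C_0d$ for an absolute constant $C_0$. Therefore
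$$\sum_{i\neq j}\langle e_i,e_j\rangle=\Bigl\langle\sum_ie_i,\sum_ie_i\Bigr\rangle-\sum_i\langle e_i,e_i\rangle\geq-NC_0d .$$
Choose $N\geq3$ with $N-1\geq8\pi C_0$. By \eqref{split} and \eqref{gamma}, the average of $2\pi K_x(y_i,y_j)$ over $i\neq j$ is at least
$$\frac d4-C\geq\log d-C'\geq-\log\rho_X(x)-C''.\qedhere$$
\end{proof}

\subsection{Random punctures}\label{S:punct}

\begin{proof}[Proof of Proposition \ref{robin}]
Let $N$ be as in Lemma \ref{key}, let $\beta=N^2$, and let $X$ be a Poisson process on $\Sigma$ of intensity $\beta V$. We will show that, for every $x$,
\begin{equation}\label{pointwise}
e^{-4\pi\gamma_V(x)}\leq C\,\E\bigl[\rho_X(x)^2;\ |X|\geq N\bigr].
\end{equation}
This suffices. Indeed, $\Sigma\setminus X$ has hyperbolic area $2\pi(2g-2+|X|)$, so the integral over $\Sigma$ of the right side is at most $2\pi C(2g+\beta V(\Sigma))$.

Fix $x$ and a coordinate at $x$, and write $h=h_x$. Integrating the equation for $h$ shows that $\nu=hV$ is a probability measure. Its density lies in $L^{p'}$ for some $p'>1$, so all the logarithmic integrals below converge. Put $I=\nu(h)$.

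For some constant $b$ we have $h=k(x,\cdot)-k\nu+b$. Taking the regular part at $x$, and integrating against $\nu$, gives
$$\gamma_V(x)=k^*(x)-k\nu(x)+b,\qquad I=k\nu(x)-\nu(k\nu)+b .$$
Subtracting, we obtain
\begin{equation}\label{energy}
\iint K_x(y,y')\,d\nu(y)\,d\nu(y')=\gamma_V(x)-I .
\end{equation}

Let $Y$ consist of $N$ independent samples from $\nu$, independent of $X$. Put $H(X)=\beta^{-1}\sum_{y\in X}h(y)$. The sum of $h(y_1)\cdots h(y_N)$ over ordered $N$-tuples of distinct points of $X$ is at most $(\beta H(X))^N$. We apply the Mecke formula \cite[Chapter 4]{LaP}, which states that
$$\E\sum_{\substack{y_1,\dots,y_N\in X\\ \text{distinct}}}F(y,X)=\beta^N\int\E\,F\bigl(y,X\cup\{y_1,\dots,y_N\}\bigr)\,dV^{\otimes N}(y)$$
for $F\geq0$. With $F=h(y_1)\cdots h(y_N)\,\rho_X(x)^2/(\beta H(X))^{N}$, it yields
\begin{equation}\label{mecke}
\E\bigl[\rho_X(x)^2;\ |X|\geq N\bigr]\geq\E\bigl[\rho_{X\cup Y}(x)^2\,H(X\cup Y)^{-N}\bigr].
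\end{equation}
Lemma \ref{key}, applied to the points of $Y$, and \eqref{energy} give
$$\E\log\rho_{X\cup Y}(x)^2\geq-4\pi\gamma_V(x)+4\pi I-C .$$
On the other hand, $\E H(X\cup Y)=1+NI/\beta$, and so
$$N\,\E\log H(X\cup Y)\leq N\log(1+NI/\beta)\leq I .$$
By Jensen's inequality, the right side of \eqref{mecke} is at least
$$\exp\bigl(-4\pi\gamma_V(x)+(4\pi-1)I-C\bigr).$$
Since $I\geq0$, this proves \eqref{pointwise}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

We first treat a single finite surface.

\begin{prop}\label{finite}
For every finite $m$-angulation $T$ and every $\lambda>0$,
$$\sum_{f}e^{-4\pi\Gamma_f(\lambda)}\leq C\bigl(\lambda|T|+g(T)\bigr).$$
\end{prop}

\begin{proof}
Restore the vertices, and close each boundary circle by a cone made of one equilateral triangle per boundary edge. This gives a compact Riemann surface $\Sigma$ of genus $g(T)$. Let $V$ be $\lambda$ times area on $R(T)$, and zero on the added cones. In a conformal coordinate at a cone point of angle $\vartheta$, area has density a multiple of $|z|^{\vartheta/\pi-2}$. So the density of $V$ is in $L^p$ for some $p>1$.

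Fix a face $f$ and a point $x\in D_f$, and let $b=\gamma_V(x)$ in the isometric coordinate on $f$. We claim that
\begin{equation}\label{compare}
\Gamma_f(\lambda)\geq b-C .
\end{equation}
We may assume $b>0$. The disc of radius $1/8$ about $x$ lies inside $f$, and $h_x+\frac1{2\pi}\log|z-x|$ is subharmonic on it. So the mean of $h_x$ over this disc is at least $b$. By Lemma \ref{osc}, the median of $h_x$ on $f$ is at least $b-C$, and the function $w=\min(h_x,b)$ satisfies $\mu_f(w)\geq b-C$. Furthermore,
$$Q\bigl(w|_{R(T)}\bigr)\leq\int_\Sigma\nabla h_x\cdot\nabla w+\int_\Sigma h_xw\,dV=w(x)=b .$$
Thus \eqref{compare} follows from \eqref{var}.

We have shown that $e^{-4\pi\Gamma_f(\lambda)}\leq Ce^{-4\pi\gamma_V(x)}$ for all $x\in D_f$. Integrate over $D_f$, sum over $f$, and apply Proposition \ref{robin}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{extremal}]
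By unbiasedness, Proposition \ref{finite} and Lemma \ref{cont},
\begin{equation}\label{limit}
\E\,e^{-4\pi\Gamma_o(1/t)}\leq C(1/t+\theta).
\end{equation}
Together with \eqref{GGamma}, this gives \eqref{moment}.

Now let $\theta=0$ and assume \eqref{test}. By \eqref{limit},
$$\E\sum_{j\geq1}\frac{2^j}{\psi(2^j)}\,e^{-4\pi\Gamma_o(2^{-j})}\leq C\sum_{j\geq1}\frac1{\psi(2^j)}<\infty ,$$
so the terms of the series on the left tend to zero a.s. Both $\psi(t)$ and $\Gamma_o(1/t)$ are nondecreasing in $t$. Hence
\begin{equation}\label{rateGamma}
4\pi\Gamma_o(1/t)-\log\frac t{\psi(t)}\to+\infty\qquad\text{a.s.},
\end{equation}
and \eqref{rate} follows from \eqref{GGamma}.

Next let $\lambda=1/k$. Inside $o$ we have $-\Delta u_\lambda=1/a-\lambda u_\lambda\geq0$, by \eqref{ubounds}. So at each point of $D_o$, the function $u_\lambda$ is at least its mean over the disc of radius $1/8$ about that point. Lemma \ref{osc} and \eqref{var} now give $u_\lambda\geq\Gamma_o(\lambda)-C$ on $D_o$.

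Put $b=\Gamma_o(\lambda)-C-1$, which is positive for large $k$, and let
$$w=\frac1b\min\bigl((u_\lambda-1)_+,b\bigr)\in\F.$$
Then $w=1$ on $D_o$, and $\En(w)\leq1/b$ because $u_\lambda$ has unit flux. Also $w$ vanishes off $\Omega=\{u_\lambda>1\}$, which has area at most $k$ by \eqref{ubounds}. So the extremal distance between $D_o$ and $R(T)\setminus\Omega$ is at least $b$, and the corollary follows from \eqref{rateGamma}. Finally, $b\to\infty$ as $k\to\infty$. Thus $D_o$ has capacity zero, which means that $B$ is recurrent.
\end{proof}

\begin{remark}\label{genus}
{\rm
The term $\theta$ in \eqref{moment} has the right order. Take closed $7$-regular triangulations with injectivity radii tending to infinity, and divide every face into $k^2$ triangles. Euler's formula gives $\theta=1/(28k^2)$. The limit surface is the hyperbolic surface of the $7$-regular triangulation, dilated by $k$. Its Green function is conformally invariant, so $G(\infty)=\frac1{2\pi}\log k+O(1)$ whenever the root is at distance of order $k$ from the original vertices. Hence $\E e^{-4\pi G(\infty)}\geq c\theta$.
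}
\end{remark}

\section{Applications and examples}

Gill and Rohde \cite[Section 3]{GR} show that the UIPT and the infinite necklace are limits of unbiased disc triangulations. Theorem \ref{main} and Corollary \ref{extremal} therefore apply to both, with $\theta=0$. We now turn to Theorems \ref{graphs} and \ref{sharp}.

\subsection{Random walk on planar graphs}\label{S:graphs}

Recall that $\kappa=\cot(\pi/m)$.

\begin{lemma}\label{polygon}
Let $f$ be a face, and let $u\in H^1(f)$ have means $u_1,\dots,u_m$ on its sides. Then
$$\sum_i\bigl(u_i-\ell_f(u)\bigr)^2\leq\frac\kappa2\int_f|\nabla u|^2 .$$
\end{lemma}

\begin{proof}
Put $\alpha=\pi/m$ and $c_i=u_i-\ell_f(u)$, so that $\sum c_i=0$. Assign values $\xi_i$ to the vertices of $f$, with $\sum\xi_i=0$ and with increment $c_i$ along the $i$-th side. Assign $0$ to the center, and extend to a function $\xi$ that is affine on each of the $m$ triangles spanned by the center and a side.

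The rotated gradient of $\xi$ is divergence free, with normal component $c_i$ on the $i$-th side. Thus
$$\sum c_i^2=\sum c_iu_i\leq\|\nabla\xi\|_{L^2(f)}\|\nabla u\|_{L^2(f)}.$$
By the cotangent formula and the discrete Wirtinger inequality $4\sin^2\alpha\sum\xi_i^2\leq\sum c_i^2$,
$$\|\nabla\xi\|_{L^2(f)}^2=\frac{\cot2\alpha}2\sum c_i^2+\tan\alpha\sum\xi_i^2\leq\frac{\cot\alpha}2\sum c_i^2 .\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{graphs}]
Embed the graph in an orientable surface of genus $g$. Take an $m$-gon $f_v$ for every vertex $v$, and glue along the edges, respecting the cyclic order at each vertex. Surplus sides remain unglued. The resulting $m$-angulation $T$ has genus at most $g$. Define
$$r_v(\eta)=\max_F\Bigl(2F(v)-\sum_{\text{edges }xy}(F(x)-F(y))^2-\eta\sum_xF(x)^2\Bigr).$$
We first show that
\begin{equation}\label{discrete}
\frac1n\sum_ve^{-4\pi\kappa\, r_v(\eta)}\leq C\Bigl(\eta+\frac gn\Bigr).
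\end{equation}

For $u\in H^1(R(T))$, put $F(x)=\ell_{f_x}(u)$. If $u_e$ is the mean of $u$ on the side corresponding to the edge $e=xy$, then
$$(F(x)-F(y))^2\leq2(F(x)-u_e)^2+2(F(y)-u_e)^2.$$
So Lemma \ref{polygon} and the trace inequality give
$$\sum_{\text{edges }xy}(F(x)-F(y))^2\leq\kappa\,\En(u),\qquad\sum_xF(x)^2\leq C_1\Bigl(\En(u)+\int u^2\Bigr).$$
Set $\lambda=C_1\eta/\kappa$. We may assume $\lambda\leq1/2$, as \eqref{discrete} is otherwise trivial. Take $u=u_\lambda$ for the root $f_v$, and write $\Gamma=\Gamma_{f_v}(\lambda)$. Lemma \ref{osc} gives $F(v)\geq\Gamma-C$. Testing with $F/\kappa$, we obtain
$$\kappa\, r_v(\eta)\geq2F(v)-Q(u)-\lambda\En(u)\geq(1-\lambda)\Gamma-C .$$
By Proposition \ref{finite} and Jensen's inequality, the left side of \eqref{discrete} is at most $C(\lambda+g/n)^{1-\lambda}$. Since $\lambda^{-\lambda}\leq2$, this proves \eqref{discrete}.

The maximizer $F$ in the definition of $r_v(1/k)$ is nonnegative, with $\sum_xF(x)=k$ and $F(v)=r_v(1/k)$. So $(F-1)_+$ is supported on at most $k$ vertices. Testing the equation for $F$ against $(F-1)_+$ shows that the energy of $(F-1)_+$ is at most its value at $v$. Hence $\mathcal R_v(k)\geq r_v(1/k)-1$, and \eqref{res} follows.

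To prove \eqref{phi}, it is enough to consider connected planar graphs. Let $\tau$ be the return time to the starting vertex $v$. Its mean is at most $mn$, so graphs with $n\leq\sqrt t$ contribute at most $m/\sqrt t$. Assume $n>\sqrt t$.

Let $\mathsf A$ and $\mathsf D$ be the adjacency and degree matrices, and let $0<z<1$. As quadratic forms, $\mathsf D-z\mathsf A\leq \mathsf D-\mathsf A+m(1-z)$. Therefore
$$\frac1{1-\E_vz^\tau}=\deg(v)\,(\mathsf D-z\mathsf A)^{-1}_{vv}\geq\deg(v)\,r_v\bigl(m(1-z)\bigr).$$
Also $1-\E_vz^\tau\geq(1-z^t)\,\P_v[\tau>t]$. Choose $z=1-(\log t)/t$. By \eqref{discrete} and Markov's inequality,
$$4\pi\kappa\, r_v\bigl(m(1-z)\bigr)\geq\log t-3\log\log t$$
for all but a proportion $C/\log^2t$ of the vertices. For these vertices,
$$\P_v[\tau>t]\leq(1+o(1))\frac{4\pi\kappa}{\deg(v)\log t}.$$
Now $1/d\leq1-(d-1)/m$ for $1\leq d\leq m$, and the mean degree is at least $2-2/n$. So the mean of $1/\deg(v)$ is at most $1-1/m+2/(mn)$, which proves \eqref{phi}.

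For the lower bound, let $m=3,4$ or $6$, and consider the hexagonal, square or triangular lattice, respectively. Its potential kernel is $(2\pi\kappa)^{-1}\log|x|+\mathrm{const}+O(1/|x|)$ \cite{Ke}. The gradient of the kernel is a unit flow to infinity. It has size $O(1/|x|)$ at $x$, and energy $(2\pi\kappa)^{-1}\log r+O(1)$ within distance $r$.

Subdivide one edge in each period cell of a superlattice of mesh $L$. At each new vertex, attach a copy of a finite tree whose inner vertices have degree $m$. If the tree is large, the mean of $1/\deg$ over a period is at least $1-1/m-1/L$. The same flow shows that, from any vertex $v$ of this periodic graph, the resistance to distance $r$ is at most
$$(1+CL^{-2})(2\pi\kappa)^{-1}\log r+O(1).$$
Take $r=\sqrt t\log t$. By the Varopoulos--Carne bound \cite[Chapter 13]{LP}, the walk reaches distance $r$ within $t$ steps with probability $o(1/\log t)$. The probability of reaching distance $r$ before returning is the reciprocal of $\deg(v)$ times the resistance. Hence
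$$\P_v[\tau>t]\geq\frac{(1-o(1))\,4\pi\kappa}{(1+CL^{-2})\deg(v)\log t}.$$
For each $t$, large finite pieces of the periodic graph show that $\phi_m(t)$ is at least the mean of $\P_v[\tau>t]$ over a period. Let $t\to\infty$, and then $L\to\infty$.
\end{proof}

\subsection{A slowly recurrent surface}\label{S:example}

\subsubsection{Setup}

We will place the root, at infinitely many scales, in a periodic region that is adjacent to a much larger amount of area.

A {\it tile} is a finite triangulation of a closed disc with three marked boundary vertices, called corners. We require an orientation preserving automorphism that permutes the corners cyclically. We also require that each corner lies on one face, and every other boundary vertex on three. A single triangle is a tile.

If $P$ is a tile and $S$ is a triangulation, let $S[P]$ be obtained by replacing each face of $S$ by a copy of $P$. The vertices of $S$ keep their degrees, and the new vertices on interior edges of $S$ have degree $6$. If $S$ is a tile, then so is $S[P]$.

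A {\it room of level $j$} is a parallelogram in the triangular lattice with sides $2^j$ and $9\cdot2^j$. It has $18\cdot4^j$ faces. Given numbers $b_j\in\{4,8\}$, define triangulated discs $W_j$ as follows. The disc $W_0$ is a room of level $0$. The disc $W_j$ consists of a room of level $j$, called its {\it top room}, and $b_j$ copies of $W_{j-1}$. The $i$-th copy is glued, by a short side of its own top room, to the segment $[(2i-1)2^{j-1},2i\cdot2^{j-1}]$ of one long side. Each boundary vertex of $W_j$ lies on at most five faces.

The ratio $L_j=|W_j|/(18\cdot4^j)$ satisfies
\begin{equation}\label{Lj}
L_0=1,\qquad L_j=1+\frac{b_j}4L_{j-1}.
\end{equation}
In particular, $|W_j|\leq36\cdot8^j$. We do not distinguish between $W_j$ and its mirror image.

\subsubsection{Estimates}

\begin{lemma}\label{room}
For every tile $P$ and every $\delta>0$ there are $A$ and $j_0$, independent of the numbers $b_k$, with the following property. Let $j\geq j_0$, and let $T$ be a triangulation containing $W_j[P]$. Suppose that the root lies in a copy of $P$ that replaces a face of the top room at distance at least $\delta2^j$ from the boundary of that room. Then
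$$4\pi G(|W_j|)\leq\log4^j+A .$$
\end{lemma}

\begin{proof}
In this proof, $A$ denotes varying constants that depend only on $P$ and $\delta$. Put $t=|W_j|$ and $\lambda=1/t$.

Substituting $P$ into the whole triangular lattice gives a doubly periodic surface. Its quotient is a torus, so it has a conformal map $\varphi$ onto $\C$ that conjugates the lattice translations to translations. Restrict $\varphi$ to the top room. For a small $\eps=\eps(P,\delta)$ and large $j$, the image of the top room contains the closed disc of radius $\eps2^j$ about a point of $\varphi(o)$. Let $U$ be the preimage of the open disc.

Up to translation there are finitely many possibilities for $\varphi_*\mu_o$, and each has finite logarithmic energy. So the time spent in $o$ before leaving $U$ contributes at most $\frac1{2\pi}\log2^j+A$ to $G(t)$. Let $\sigma$ be the exit distribution from $U$. For large $j$, the measure $\varphi_*\sigma$ is at most twice the uniform measure on the circle. By the strong Markov property, the remaining contribution to $G(t)$ is at most $e\,\sigma(u_\lambda)$.

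We will show that
\begin{equation}\label{trace}
|\sigma(w)|\leq A\,Q(w)^{1/2}\qquad\text{for all }w\in\F .
\end{equation}
This will finish the proof. Indeed, let $w$ agree with $u_\lambda$ off $U$ and solve $\Delta w=\lambda w$ in $U$. Then $Q(w)=Q(u_\lambda,w)=\mu_o(w)\leq\sigma(w)$. So \eqref{trace} gives $\sigma(u_\lambda)=\sigma(w)\leq A^2$.

To prove \eqref{trace}, let $\bar w(f)$ be the mean of $w$ over the copy of $P$ that replaces the face $f$ of $W_j$. By the Poincar\'e inequality, $(\bar w(f)-\bar w(f'))^2$ is at most $A$ times the Dirichlet integral over the two copies, whenever $f$ and $f'$ are adjacent.

Consider a room, or the union of a room and one room of the next lower level attached to it. Such a region is a regular subdivision of one of finitely many triangulated polygons. By the discrete Poincar\'e inequality, the variance of $\bar w$ over its faces is at most $A$ times the Dirichlet integral of $w$ over the corresponding part of $W_j[P]$. In particular, the means of $w$ over two attached rooms differ by at most $A$ times the square root of the Dirichlet integral over their union.

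Let $M_k$ be the mean of $w$ over all rooms of level $k$. Then $M_k-M_{k-1}$ is an average of such differences over at least $4^{j-k+1}$ pairs, and each room occurs in at most eight of the pairs. By Cauchy--Schwarz,
$$|M_k-M_{k-1}|\leq A\,2^{k-j}\En(w)^{1/2},$$
and so $|M_k-M_j|\leq A\En(w)^{1/2}$ for all $k$. The mean of $w$ over $W_j[P]$ is a convex combination of the $M_k$, and its absolute value is at most $A(\lambda\int w^2)^{1/2}$. Hence $|M_j|\leq A\,Q(w)^{1/2}$.

Finally, the trace inequality on the disc $\varphi(U)$ gives
$$\sigma(|w-M_j|)\leq A\En(w)^{1/2}+A\,4^{-j}\int_{\varphi(U)}|w\circ\varphi^{-1}-M_j|\,|dz|^2 .$$
On each copy of $P$, the function $|\varphi'|^2$ lies in $L^p$ for some $p>1$. By the Sobolev--Poincar\'e inequality, the copy replacing $f$ contributes at most $A(\En_f^{1/2}+|\bar w(f)-M_j|)$ to the integral, where $\En_f$ is the Dirichlet integral over that copy. Sum over the $18\cdot4^j$ faces of the top room, and use Cauchy--Schwarz and the variance bound. This gives $\sigma(|w-M_j|)\leq A\En(w)^{1/2}$, and \eqref{trace} follows.
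\end{proof}

\begin{lemma}\label{levels}
Let $\psi_j\geq1$ be nondecreasing, with $\sum1/\psi_j=\infty$. The numbers $b_j$ can be chosen so that, for every $j_1$, the following holds with probability tending to $1$ as $J\to\infty$. A uniform face of $W_J$ lies in a room of some level $j$ with $j_1\leq j<J$ and $L_j\geq\psi_j$.
\end{lemma}

\begin{proof}
If $L_{j-1}<\psi_j$, call $j$ bad and set $b_j=8$. Otherwise set $b_j=4$, in which case $L_j\geq\psi_j$. By \eqref{Lj}, the sequence $L_j$ increases to infinity and at least doubles at each bad level. Hence $\sum_{j\text{ bad}}1/L_j<\infty$. By induction, $L_j\leq2\psi_j+j+1$, so Cauchy's condensation test shows that $\sum_j1/L_j=\infty$.

Given that the level of a uniform face of $W_J$ is at most $j$, it equals $j$ with probability $1/L_j$. So for any $j_2\geq\max(j_1,1)$, the probability in question is at least
$$1-\prod_{j=j_2}^J\Bigl(1-\frac1{L_j}\Bigr)-\sum_{j\geq j_2,\ j\text{ bad}}\frac1{L_j}-\frac1{L_J}.$$
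Let $J\to\infty$, and then $j_2\to\infty$.
\end{proof}

\subsubsection{Sharpness of the integral test}

\begin{proof}[Proof of Theorem \ref{sharp}]
We construct tiles $P_i=S_i[P_{i-1}]$ inductively, starting from a single triangle $P_0$.

Given $P_{i-1}$, choose $\delta$ so small that, in every room of sufficiently large level $j$, at most a proportion $2^{-i-1}$ of the faces lie within $\delta2^j$ of the boundary. Let $A\geq0$ and $j_0$ be given by Lemma \ref{room} for $P_{i-1}$ and $\delta$. Put
$$\psi_j=e^{A+i}\,\psi(36\cdot8^j).$$
Since \eqref{test} fails, $\sum1/\psi_j=\infty$. Choose the $b_j$ as in Lemma \ref{levels}.

For a large $J$, double $W_J$ along its boundary to obtain a sphere. Remove from the sphere one face lying in the interior of a room of level $J$. In a lattice triangle of side $6$, remove three vertex-disjoint faces that avoid the boundary and are permuted by the rotations. Glue a copy of the punctured sphere into each hole, symmetrically. The result is a tile $S_i$ without loops and with degrees at most $10$. These properties pass to $P_i$.

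Call a face of $S_i$ {\it favorable} if it lies in a room of level $j$, where $\max(i,j_0)\leq j<J$ and $L_j\geq\psi_j$, at distance at least $\delta2^j$ from the boundary of that room. By Lemma \ref{levels}, we can take $J$ so large that a uniform face of $S_i$ is favorable with probability at least $1-2^{-i}$.

Let $f_1,f_2,\dots$ be independent uniform faces of $S_1,S_2,\dots$. Identify $P_{i-1}$ with the copy in $P_i$ that replaces $f_i$, and let $o=P_0$. Then $o$ is uniform in each $P_i$. By the Borel--Cantelli lemma, a.s. $f_i$ is favorable for all large $i$. For these $i$, the disc $P_{i-1}$ lies in the interior of $P_i$. Therefore $T=\bigcup_iP_i$ is a one-ended triangulation of the plane, the unbiased disc triangulations $(P_i,o)$ converge to $(T,o)$, and the graph distance from $o$ to $\partial P_i$ tends to infinity.

Suppose that $f_i$ is favorable and has level $j$. Its room is the top room of a copy of $W_j$. Let $t=|W_j|$, so that $4^i\leq t\leq36\cdot8^j$ and $L_j\geq\psi_j\geq e^{A+i}\psi(t)$. Lemma \ref{room} gives
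$$4\pi G(t)\leq\log4^j+A\leq\log\frac t{L_j}+A\leq\log\frac t{\psi(t)}-i .$$
This holds a.s. for all large $i$, and the theorem follows.
\end{proof}

\end{document}
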